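\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\gr}{\mathrm{gr}}

\title{Integration in Codifferential Categories:\\ Calculus Is Not Finitely Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

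\begin{document}
\maketitle

\begin{abstract}
Plotkin proved that a few familiar rules generate every identity between smooth functions built from arithmetic, composition, and differentiation. Calculus categories and codifferential categories with antiderivatives extend such rules to integration. We prove that completeness then fails, and that no finite list of identities restores it. The identity $\int_{-2}^{2} f(x^3-3x)\,dx = 2\int_{-1}^{1} f(x^3-3x)\,dx$ is true for every smooth $f$. However, it does not follow from the chain rule, the fundamental theorems of calculus, Fubini's theorem, and differentiation under the integral sign, used in any number of variables. Moreover, no set of true identities of bounded size implies all true identities. The countermodels can be realized as models of differential linear logic with antiderivatives. The proof uses the weight filtration of mixed Hodge modules to reduce multiple integrals to simple ones, and Galois theory to separate the latter.
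\end{abstract}

\section{Introduction}

Differential categories \cite{BCS,BCLS} axiomatize differentiation by a short list of rules, of which the most important is the chain rule. A good deal of classical mathematics can be rebuilt from this list. For instance, Lemay's $\mathsf{T}$-differential algebras \cite{Lemay} recover the higher-order Leibniz rule, the Fa\`a di Bruno formula, and Hurwitz series. There is also a precise sense in which no rule of differentiation has been forgotten. Plotkin \cite{Plotkin} showed that the ring axioms, the arithmetic of real constants, and four rules for partial derivatives prove every identity in these operations that holds for all smooth functions.

Integration entered the subject with Ehrhard's antiderivatives \cite{Ehrhard} and with the integral and calculus categories of Cockett and Lemay \cite{CL}. These structures satisfy integration by parts and both fundamental theorems of calculus, and smooth functions provide models of them \cite{CLL,LemayConv}. The conclusion of \cite{Lemay} proposes to go further and study $\mathsf{T}$-differential algebras with a compatible Rota-Baxter operator. In the theory of Rota-Baxter algebras, Rosenkranz, Gao, and Guo \cite{RGG} have axiomatized multiple integrals together with linear substitutions, and they conjecture that their relations are complete. One question underlies all of this work: once integration is combined with differentiation and arbitrary composition, do the usual rules capture all the identities of calculus?

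We show that they do not. The identity
\begin{equation}\label{cubic}
\int_{-2}^{2} f(x^3-3x)\,dx \;=\; 2\int_{-1}^{1} f(x^3-3x)\,dx
\end{equation}
is a known exercise, usually stated for the polynomial $3x^2-2x^3$. Its usual proof introduces the three local inverses of the cubic, which the rules of calculus do not supply. We prove that no detour through multiple integrals, auxiliary parameters, or higher-order functions replaces them. We also prove that adding finitely many identities never repairs the defect. These two results play the same role for calculus that Wilkie's identity \cite{Wilkie} and Gurevi\v{c}'s theorem \cite{Gurevic} play for Tarski's high school algebra problem.

The question also resembles the period conjecture of Kontsevich and Zagier \cite{KZ}, whose relative version was proved by Ayoub \cite{Ayoub}. In that setting arbitrary algebraic functions are available, so there is no conflict with our result. From the theory of formal periods \cite{HMS} we borrow the idea of reading rules of integration as morphisms of Hodge-theoretic objects. Our treatment of simple integrals follows the work of Pakovich and Muzychuk on the polynomial moment problem \cite{PM}, where the vanishing of integrals becomes a linear relation between branches of an algebraic function. The use of ramification at infinity in Lemma \ref{galois} goes back to Fried \cite{Fried}.

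\subsection*{Main Definitions and Results}

Identities and their size are defined in Definition \ref{termdef}. The rules of calculus are collected in the notion of a \emph{calculus theory} (Definition \ref{theorydef}). Our main result is Theorem \ref{main}:
\begin{enumerate}[(i)]
\item The identity (\ref{cubic}) does not follow from the rules of calculus.
\item No set of valid identities of bounded size, and in particular no finite set, implies all valid identities.
\end{enumerate}
Proposition \ref{category} realizes every calculus theory inside a closed differential category with a monoidal modality and antiderivatives. Both statements therefore persist under the categorical axioms (Corollary \ref{catcor}).

The countermodels are built in Section \ref{formalsec}, and the difficulty is to show that the relevant identities fail in them. Section \ref{simplesec} constructs an invariant of simple integrals which is finer than their value. Section \ref{weightsec} shows that this invariant survives calculations with multiple integrals.

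\subparagraph*{Conventions:} Composition in a category is written diagrammatically as $f;g$, while $P\circ U$ denotes the polynomial $P(U(t))$. The monoidal unit is $K$. As in \cite{Plotkin}, every real number is available as a constant. Distributions are complex valued, and $\Aff^n$ is complex affine space.

\section{Identities of Calculus}

In this section we fix the language and describe the identities which will turn out to be unprovable.

\begin{definition}\label{termdef}
\textbf{Terms} are built from variables and real constants using sums, products, applications $f(\tau_1,\dots,\tau_k)$ of function symbols, substitutions $\tau[\sigma/x]$, derivatives $\partial\tau/\partial x$, and integrals $\int_0^1\tau\,dx$. An \textbf{identity} is an equation between two terms. Its \textbf{size} is the total number of occurrences of function symbols and integral signs in it. It is \textbf{valid} if it is true for all real values of the variables and all smooth interpretations of the function symbols.
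\end{definition}

We write $\int_a^b\tau\,dx$ for $\int_0^1(b-a)\,\tau[a+t(b-a)/x]\,dt$. Note that a bound on size places no restriction on constants, polynomial operations, or derivatives.

\begin{definition}
A real polynomial $R$ is \textbf{admissible} if its degree $\ell$ is an odd prime and it has $\ell-1$ distinct complex critical values. Suppose that for all $y$ in a nonempty bounded interval $(z_0,z_1)$, the equation $R(x)=y$ has $\ell$ real roots $\xi_1(y)<\dots<\xi_\ell(y)$. Let $a_i$ and $b_i$ be the limits of $\xi_i$ at $z_0$ and $z_1$. The associated \textbf{trace identity} of $R$ is
\begin{equation}\label{trace}
\sum_{i=1}^{\ell}\int_{a_i}^{b_i} f(R(x))\,dx=0.
\end{equation}
\end{definition}

Trace identities are valid, by the simplest case of Abel's theorem. Indeed, the left side equals $\int_{z_0}^{z_1}f(y)\sum_i\xi_i'(y)\,dy$, and $\sum_i\xi_i(y)$ is constant. We record also that
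\begin{equation}\label{euler}
\sum_i 1/R'(\xi_i)=\sum_i\xi_i'=0.
\end{equation}

\begin{example}\label{cubicex}
For $R=x^3-3x$ and the interval $(-2,2)$, the three integrals run from $-2$ to $-1$, from $1$ to $-1$, and from $1$ to $2$. By additivity of the integral, this trace identity is equivalent to (\ref{cubic}).
\end{example}

\begin{example}\label{largeex}
Trace identities exist in every odd prime degree $\ell$. Having $\ell-1$ distinct critical values is a Zariski open condition, and $x^\ell-x$ satisfies it. So some small rational perturbation $R$ of $x(x-1)\cdots(x-\ell+1)$ is admissible and has $\ell$ simple real roots. Take the interval $(0,\epsilon)$ for a small rational $\epsilon>0$. All constants in the resulting identity are real algebraic numbers.
\end{example}

\section{Calculus Theories}

In this section we turn the rules of calculus into an algebraic structure, in the spirit of the Fermat theories of Dubuc and Kock \cite{DK}.

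Let $\Poly$ be the Lawvere theory of real polynomial maps. A Lawvere theory $\cC$ under $\Poly$ consists of commutative $\RR$-algebras $\cC(n)$, coordinates $x_1,\dots,x_n\in\cC(n)$, and an associative and unital substitution. Substitution sends $e\in\cC(n)$ and $u\in\cC(m)^n$ to $e(u)\in\cC(m)$, and is an algebra morphism in $e$.

\begin{definition}\label{theorydef}
A \textbf{calculus theory} is such a theory $\cC$ equipped with $\RR$-linear operators $\partial_i:\cC(n)\to\cC(n)$ and $\int_0^1(-)\,dt:\cC(n+1)\to\cC(n)$, where $t$ is the last variable, such that $\partial_ix_j=\delta_{ij}$ and the following rules hold:
\begin{enumerate}[{\bf [{C}.1]}]
\item Leibniz Rule: $\partial_i(we)=(\partial_iw)\,e+w\,\partial_ie$.
\item Chain Rule: $\partial_i(e(u))=\sum_j(\partial_iu_j)\,(\partial_je)(u)$.
\item Interchange Rules: $\partial_i\partial_je=\partial_j\partial_ie$, $\ \partial_i\int_0^1e\,dt=\int_0^1\partial_ie\,dt$, and $\int_0^1\!\int_0^1e\,dt\,dt'=\int_0^1\!\int_0^1e\,dt'\,dt$.
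\item Parameter Rules: $\int_0^1w(x)\,e(x,t)\,dt=w\int_0^1e\,dt$ and $\big(\int_0^1e\,dt\big)(u)=\int_0^1e(u,t)\,dt$.
\item Fundamental Theorem: $\int_0^1\partial_te(x,t)\,dt=e(x,1)-e(x,0)$.
\end{enumerate}
A \textbf{$\cC$-module} $E$ is a family of $\cC(n)$-modules $E(n)$ with two further structures. The first is an associative and unital substitution $e(u)$, for $e\in E(n)$ and $u\in\cC(m)^n$, which is additive in $e$ and satisfies $(we)(u)=w(u)e(u)$. The second consists of $\RR$-linear operators $\partial_i$ and $\int_0^1$ satisfying \textbf{[C.1]}--\textbf{[C.5]} for $e$ in $E$ and $u,w$ in $\cC$.
\end{definition}

Polynomials and smooth functions both form calculus theories, and smooth functions also form a $\Poly$-module. The remaining familiar rules come from the following observation.

\begin{lemma}\label{derived}
Let $E$ be a $\cC$-module, and write $y$ for the last variable of $E(n+1)$. The operator $\mathsf{j}e=\partial_y(ye)$ is invertible, with $\mathsf{j}^{-1}e=\int_0^1e(x,ty)\,dt$. In particular, every $e$ is the $y$-derivative of $y\,\mathsf{j}^{-1}e$. Furthermore, $\int_a^b\partial_ye\,dy=e(x,b)-e(x,a)$ for all $a,b\in\cC(n)$.
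\end{lemma}
\begin{proof}
Both composites of the two operators send $e$ to $\int_0^1\partial_t\big(t\,e(x,ty)\big)\,dt=e$. The last claim is \textbf{[C.5]} applied to $e(x,a+t(b-a))$.
\end{proof}

By choosing antiderivatives, we obtain additivity over intervals, integration by parts, and integration by substitution in every calculus theory.

An identity \textbf{holds} in $\cC$ if its two sides agree whenever the function symbols are interpreted by elements of $\cC$, which may depend on additional variables as parameters. It \textbf{follows from} a set of identities $\Sigma$ if it holds in every calculus theory in which $\Sigma$ holds. When $\Sigma$ is empty, we say that it follows from the rules of calculus. This covers every equational derivation, including those which substitute terms for function symbols as in \cite{Plotkin}.

Our countermodels will be infinitesimal extensions of $\Poly$.

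\begin{lemma}\label{squarezero}
Let $E$ be a $\Poly$-module. Then the square-zero extensions $\Poly(n)\oplus E(n)$ form a calculus theory $\Poly\ltimes E$, where $\partial_i$ and $\int_0^1$ act componentwise and
\[
(f+\varphi)(u+\psi)=f(u)+\Big(\varphi(u)+\sum_j(\partial_jf)(u)\,\psi_j\Big)
\]
for $f,u_j$ in $\Poly$ and $\varphi,\psi_j$ in $E$.
\end{lemma}
\begin{proof}
Substitution is multiplicative by the Leibniz rule for polynomials, and associative by the chain rule for polynomials. The rules \textbf{[C.1]}, \textbf{[C.3]}, and \textbf{[C.5]} hold componentwise. In \textbf{[C.2]}, the $E$-component of either side is
\[
\sum_j(\partial_iu_j)\Big((\partial_j\varphi)(u)+\sum_k(\partial_j\partial_kf)(u)\,\psi_k\Big)+\sum_j(\partial_jf)(u)\,\partial_i\psi_j .
\]
For \textbf{[C.4]}, the only additional fact needed is that $\int_0^1Q(x,t)\psi(x)\,dt=\big(\int_0^1Q\,dt\big)\psi$ for a polynomial $Q$. This is \textbf{[C.5]} applied to $\tilde Q\psi$, where $\partial_t\tilde Q=Q$.
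\end{proof}

\section{Codifferential Categories with Antiderivatives}

In this section we show that the categorical axioms for integration prove no more identities than Definition \ref{theorydef} does. The result is used only in Corollary \ref{catcor}.

We use the notation of \cite{Lemay}. A codifferential category is an additive symmetric monoidal category with an algebra modality $(\mathsf{T},\mu,\eta,\mathsf{m},\mathsf{u})$ and a natural map $\mathsf{d}:\mathsf{T}A\to\mathsf{T}A\otimes A$ satisfying the constant, Leibniz, linear, chain, and interchange rules. Put $\mathsf{d}^\circ=(1\otimes\eta);\mathsf{m}$. The category \textbf{has antiderivatives} if $\mathsf{K}=\mathsf{d};\mathsf{d}^\circ+\mathsf{T}(0)$ is invertible. In that case $\mathsf{J}=\mathsf{d};\mathsf{d}^\circ+1$ is invertible, and the opposite category is a calculus category \cite{CL}. We work in the opposite category, where $\mathsf{T}$ becomes a comonad $!$. When $!$ is a monoidal coalgebra modality \cite{BCLS}, one speaks of a \textbf{differential linear category with antiderivatives} \cite{LemayConv}.

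\begin{proposition}\label{category}
For every calculus theory $\cC$, the $\cC$-modules form a closed $\RR$-linear differential linear category with finite biproducts and antiderivatives. The maps $!(K^n)\to K$ are the elements of $\cC(n)$. Substitution, differentiation, and integration in $\cC$ are those given by coKleisli composition, $\mathsf{d}$, and $\mathsf{J}^{-1}$.
\end{proposition}
\begin{proof}
Let $\cO$ be the representable presheaf $n\mapsto\cC(n)$ on the Lawvere theory $\cC$. Call a family of functions $F:A(n)\to B(n)$ between $\cC$-modules a \emph{smooth map} if it commutes with substitution. Define
\[
\D F(a,b)=\partial_hF(a+hb)\big|_{h=0}.
\]
This is $\cO$-linear in $b$, by \textbf{[C.2]} applied to $F(a+hb+h'b')$. We claim that
\begin{equation}\label{autochain}
\partial_i\big(F(a)\big)=\D F(a,\partial_ia).
\end{equation}
Let $\mathbf{e}_i$ be the $i$-th basis vector. By \textbf{[C.5]}, we have $a(x+h\mathbf{e}_i)=a(x)+h\,q(x,h)$, where $q=\int_0^1(\partial_ia)(x+th\mathbf{e}_i)\,dt$, and so $q(x,0)=\partial_ia$. Hence $F(a)(x+h\mathbf{e}_i)$ is the restriction of $F(a(x)+h\,q(x,h'))$ to $h'=h$. At $h=h'=0$, the $h$-derivative of the latter is $\D F(a,\partial_ia)$ and its $h'$-derivative is $0$. This proves (\ref{autochain}).

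\emph{The modality.} By (\ref{autochain}), an $\cO$-linear smooth map preserves derivatives. It then preserves integrals, because every element is a derivative. So $\cC$-modules form a full subcategory of the presheaves of $\cO$-modules. This subcategory is closed under finite biproducts, and it is reflective because it is defined by operations and equations. The internal hom $[A,B](n)$ consists of the $\cO$-linear maps $A\to B(n+{-})$. If $B$ is a $\cC$-module then so is $[A,B]$, with the operators acting on the first $n$ variables. By Day's reflection theorem \cite{Day}, $\cC$-modules form a symmetric monoidal closed category with unit $K=\cO$, and the reflector is strong monoidal.

The free functor from presheaves of sets to $\cC$-modules therefore takes finite products to tensor products. Hence the induced comonad $!$ is a monoidal coalgebra modality \cite{Benton}. Maps $!A\to B$ are the smooth maps $A\to B$, and maps $!A\otimes A'\to B$ are the smooth maps $A\times A'\to B$ which are $\cO$-linear in $A'$. The Yoneda lemma identifies the smooth maps $K^n\to K$ with $\cC(n)$.

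\emph{The deriving transformation.} Let $\gamma:A\to{!A}$ be the universal smooth map, and let $\mathsf{d}:{!A}\otimes A\to{!A}$ correspond to $\D\gamma$. Then $\mathsf{d}$ is natural and $\mathsf{d};F=\D F$. The constant and linear rules are immediate. The chain rule states that $\D(G\circ F)(a,b)=\D G(F(a),\D F(a,b))$, which follows from (\ref{autochain}). The Leibniz rule is its instance for $a\mapsto(\gamma(a),\gamma(a))$ followed by the bilinear map $\otimes$. The interchange rule is the equality $\partial_h\partial_{h'}=\partial_{h'}\partial_h$ applied to $\gamma(a+hb+h'b')$.

\emph{Antiderivatives.} Precomposition with $\mathsf{K}$ sends $F$ to $a\mapsto\D F(a,a)+F(0)$. We claim that its inverse sends $F$ to
\[
a\mapsto F(0)+\int_0^1\!\!\int_0^1\D F(tt'a,a)\,dt\,dt' .
\]
On $\varphi(y)=F(ya)$, these two operations act as $\varphi\mapsto y\varphi'+\varphi(0)$ and $\varphi\mapsto\varphi(0)+y\,\mathsf{j}^{-2}\varphi'$. By Lemma \ref{derived}, both composites send $\varphi$ to $\varphi(0)+y\,\mathsf{j}^{-1}\varphi'=\varphi$. Setting $y=1$ proves the claim, so $\mathsf{K}$ is invertible. In the same way, precomposition with $\mathsf{J}^{-1}$ sends $F$ to $a\mapsto\int_0^1F(ta)\,dt$. Regarding $e\in\cC(n+1)$ as a smooth map $K\to[!(K^n),K]$ and taking $a=1$ recovers $\int_0^1e\,dt$.
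\end{proof}

\section{Modules of Formal Integrals}\label{formalsec}

In this section we construct, for each $s\ge0$, a calculus theory in which all valid identities of size at most $s$ hold.

Fix a unary symbol $g$. For a real polynomial $p$, a \textbf{$p$-integrand} is a formal finite sum
\[
L=\sum_kQ_k\,g^{(k)}(p),
\]
where the $Q_k$ are polynomials in the same variables. Integrands can be multiplied by polynomials, polynomials can be substituted into them, and they can be differentiated by the Leibniz and chain rules.

\begin{definition}\label{Esdef}
Let $E_s(m)$ be the real vector space generated by symbols $[L]_n$, where $n\ge0$ and $L$ is a real integrand in free variables $x_1,\dots,x_m$ and bound variables $t_1,\dots,t_n$. The symbol is linear in $L$ for fixed $p$, and is subject to the following relations:
\begin{enumerate}[{\bf [{R}.1]}]
\item $[L]_n$ is unchanged when the bound variables are permuted.
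\item $[\partial L/\partial t_n]_n=[L|_{t_n=1}]_{n-1}-[L|_{t_n=0}]_{n-1}$.
\item Let $c\le s$ and $r\ge0$. For $1\le j\le c$, let $L_j$ be an integrand in the variables $x$, $v_1,\dots,v_r$, and $t_1,\dots,t_{n_j}$, where $n_j\le s$. If $\sum_j\int_{[0,1]^{n_j}}L_j\,dt=0$ for all smooth $g$ and all real $x$ and $v$, then $\sum_j[L_j]_{r+n_j}=0$.
\end{enumerate}
\end{definition}

One should read $[L]_n$ as the integral of $L$ over $[0,1]^n$. Multiplication, substitution, and differentiation in $x$ act inside the bracket, and integration turns the last free variable into a bound one. These operations preserve the relations. They satisfy the module axioms formally, except that Fubini's rule uses \textbf{[R.1]} and the fundamental theorem uses \textbf{[R.1]} and \textbf{[R.2]}. So $E_s$ is a $\Poly$-module, and we put
\[
\cC_s=\Poly\ltimes E_s.
\]
Note that \textbf{[R.3]} is vacuous when $s=0$.

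\begin{proposition}\label{small}
Every valid identity of size at most $s$ holds in $\cC_s$.
\end{proposition}
\begin{proof}
Write the identity as $\tau=0$. Parameters can be treated as extra arguments of the function symbols, which changes neither size nor validity. Fix a polynomial $f_0$ for each symbol $f$. For any $\Poly$-module $E$, interpret $f$ in $\Poly\ltimes E$ as $f_0+\varphi_f$. By induction on $\tau$, using Lemma \ref{squarezero} and the rules, the value of $\tau$ has the form $\tau_0+\tau_1(\varphi)$, where $\tau_0$ is a polynomial and
\begin{equation}\label{linearization}
\tau_1(\varphi)=\sum_o\int_{[0,1]^{n_o}}\sum_\alpha Q_{o,\alpha}(x,t)\,(\partial^\alpha\varphi_{f(o)})\big(u_o(x,t)\big)\,dt .
\end{equation}
Here $o$ ranges over the occurrences of function symbols in $\tau$, $f(o)$ is the symbol at $o$, and $n_o$ is the number of integral signs enclosing $o$. The polynomials $\tau_0$ and $Q_{o,\alpha}$ and the polynomial maps $u_o$ do not depend on $E$ or $\varphi$.

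When $E$ is the module of smooth functions, $\tau_0+\epsilon\tau_1(\varphi)$ is the first-order expansion in $\epsilon$ of the value of $\tau$ at $f_0+\epsilon\varphi_f$. Validity therefore gives $\tau_0=0$ and $\tau_1(\varphi)=0$ for all smooth $\varphi$.

Now take $E=E_s$. Since $\tau_1$ is linear in $\varphi$, we may suppose that $\varphi_f=[L(y,v)]_r$ for one symbol $f$ and one $p$-integrand $L$, and that the other $\varphi$'s vanish. Then $\tau_1(\varphi)=\sum_o[L_o]_{r+n_o}$, where $o$ ranges over the occurrences of $f$ and
\[
L_o=\sum_\alpha Q_{o,\alpha}\,(\partial_y^\alpha L)(u_o,v)
\]
is a $p(u_o,v)$-integrand. For each smooth $g$ and each $v$, the function $y\mapsto L(y,v)$ is smooth, so (\ref{linearization}) vanishes on it. Thus \textbf{[R.3]} applies and gives $\tau_1(\varphi)=0$.
\end{proof}

\section{An Invariant of Simple Integrals}\label{simplesec}

In this section we attach to each simple integral a step function which records how the integral is distributed among the roots of $R(x)=y$. From now on we fix an admissible polynomial $R$ of degree $\ell$. We allow the coefficients $Q_k$ of an integrand to be complex, while $p$ remains real.

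Let $V\subset\CC(x)$ be the kernel of the trace from $\CC(x)$ to $\CC(R)$, so that $\CC(x)=\CC(R)\oplus V$. Suppose that $P=R\circ U$ for a nonconstant polynomial $U$, and let $h\in\CC(t)$. The normalized trace of $h$ to $\CC(U)$, that is, the trace divided by the degree, is a rational function of $x=U$. We write $h^\flat$ for its component in $V$.

\begin{lemma}\label{galois}
Let $\Omega$ be an algebraic closure of $\CC(y)$, and let $\xi_1,\dots,\xi_\ell\in\Omega$ be the roots of $R(x)=y$.
\begin{enumerate}[{\em (i)}]
\item A nonconstant polynomial $P$ can be written as $R\circ U$ in at most one way. If $P$ is real, then so is $U$.
\item There is a linear map $\rho:\Omega\to\Omega$ with the following property. Let $P$ be a polynomial, let $\tau\in\Omega$ satisfy $P(\tau)=y$, and let $h\in\CC(t)$. Then $\rho(h(\tau))=h^\flat(U(\tau))$ if $P=R\circ U$, and $\rho(h(\tau))=0$ if $P$ has no such form.
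\item If $\theta_1,\dots,\theta_\ell\in V$ and $\sum_i\theta_i(\xi_i)=0$, then $\theta_1=\dots=\theta_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=\CC(\xi_1,\dots,\xi_\ell)$. Its Galois group over $\CC(y)$ is transitive, and is generated by the monodromies around the finite critical values, which are transpositions. So it is $S_\ell$. The ramification index of $F$ over $y=\infty$ is $\ell$.

Let $P(\tau)=y$. The field $\CC(\tau)$ is totally ramified over $\infty$, and hence so is $F_\tau=F\cap\CC(\tau)$. The degree of $F_\tau$ over $\CC(y)$ therefore divides the prime $\ell$. Since $\ell\ne6$, every subgroup of index $\ell$ in $S_\ell$ is a point stabilizer. So $F_\tau$ is either $\CC(y)$ or some $\CC(\xi_i)$.

A root $\xi_i$ which lies in $\CC(\tau)$ is integral over $\CC[\tau]$, and so equals $U(\tau)$ for a polynomial $U$ with $P=R\circ U$. Conversely, every such $U$ gives a root in $F_\tau$. Two distinct roots generate a field of degree $\ell(\ell-1)>\ell$, so $U$ is unique. Comparing $U$ with its complex conjugate completes (i).

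For (ii), let $\rho$ be the normalized trace to $F$ minus the normalized trace to $\CC(y)$. As $F$ is Galois, it is linearly disjoint from $\CC(\tau)$ over $F_\tau$. So on $\CC(\tau)$ the first trace is the normalized trace to $F_\tau$, and both cases follow.

For (iii), apply the transposition $(i\,j)$ to the relation and subtract. This gives $(\theta_i-\theta_j)(\xi_i)=(\theta_i-\theta_j)(\xi_j)$. This element lies in $\CC(\xi_i)\cap\CC(\xi_j)=\CC(y)$ and has trace zero, so it vanishes.
\end{proof}

Let $L=\sum_kQ_k\,g^{(k)}(P)$ be an integrand in one variable $t$. Its \textbf{distribution} is $g\mapsto\int_0^1L\,dt$. When $P$ is nonconstant, its \textbf{density} is
\[
h_L=\sum_k\Big(-\frac1{P'}\frac{d}{dt}\Big)^k\frac{Q_k}{P'}\in\CC(t).
\]
This formula also makes sense for rational $Q_k$. It vanishes on derivatives, since the contributions of $Q'g^{(k)}(P)$ and $QP'g^{(k+1)}(P)$ cancel.

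\begin{definition}
Let $\mathcal{S}$ be the space of compactly supported step functions $\RR\to V$, identified when they differ at finitely many points. Put $\chi_{a,b}=1_{(a,\infty)}-1_{(b,\infty)}$. The \textbf{invariant} of a one-variable $P$-integrand $L$ is
\[
\I(L)=\chi_{U(0),U(1)}\cdot h_L^\flat\in\mathcal{S}
\]
if $P=R\circ U$ with $U$ nonconstant, and is $0$ otherwise.
\end{definition}

\begin{example}\label{nonzero}
The integrands of the trace identity (\ref{trace}) are $L_i=(b_i-a_i)\,g(R\circ U_i)$, where $U_i=a_i+t(b_i-a_i)$. Here $h_{L_i}=1/R'(U_i)$, so $h_{L_i}^\flat=1/R'$ by (\ref{euler}). The open intervals between $a_i$ and $b_i$ are nonempty and pairwise disjoint. Hence
\[
\sum_i\I(L_i)=\sum_i\chi_{a_i,b_i}\cdot\frac1{R'}\ne0.
\]
\end{example}

In contrast, the invariant respects Stokes' formula on a square, as well as every true relation with few terms.

\begin{lemma}\label{square}
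Let $p\in\RR[t_1,t_2]$, and let $\eta=\sum_k\eta_k\,g^{(k)}(p)$, where the $\eta_k$ are polynomial $1$-forms. Suppose that $d\eta=0$ formally. Then the invariants of the restrictions of $\eta$ to the four sides of $[0,1]^2$, taken with the signs of the boundary orientation, sum to zero.
\end{lemma}
\begin{proof}
We may assume that $p$ is nonconstant and $\eta$ is real. Allow denominators which are nonzero polynomials in $p$. Such forms still restrict to each side on which $p$ is nonconstant, and the other sides contribute nothing. Subtracting an exact form does not change any density.

Since $p$ has finitely many critical values, the Nullstellensatz shows that $\partial_1p$ and $\partial_2p$ generate the unit ideal once these denominators are allowed. Let $k$ be the largest index occurring in $\eta$. The coefficient of $g^{(k+1)}(p)$ in $d\eta$ is $dp\wedge\eta_k$. It vanishes, so $\eta_k=w\,dp$ for some allowed function $w$. If $k\ge1$, then subtracting $d\big(w\,g^{(k-1)}(p)\big)$ lowers $k$. We are thus reduced to $\eta=w\,g(p)\,dp$ with $dw\wedge dp=0$.

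The field $\RR(p,w)$ now has transcendence degree one and contains a nonconstant polynomial. By the theorems of Gordan and Noether \cite[\S1.2]{Schinzel}, such a subfield of $\RR(t_1,t_2)$ equals $\RR(q)$ for a polynomial $q$. Write $p=A(q)$ and $w=B(q)$. Here $A$ is a polynomial, because $q$ takes every complex value. On a side $\varepsilon$ where the restriction $q_\varepsilon$ is nonconstant, we have $P=A\circ q_\varepsilon$ and the density is $B\circ q_\varepsilon$.

If $P(\tau)=y$, we can compute $\rho(B(q_\varepsilon(\tau)))$ by applying Lemma \ref{galois}(ii) either to $P$ or to $A$. If $A$ does not factor through $R$, comparing the two results shows that every side has invariant $0$. If $A=R\circ U$, it shows that the side $\varepsilon$ has invariant
\[
\chi_{U(q_\varepsilon(0)),\,U(q_\varepsilon(1))}\cdot B^\flat .
\]
This formula is also correct when $q_\varepsilon$ is constant, and these terms telescope around the square.
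\end{proof}

\begin{lemma}\label{few}
Let $L_j$ be finitely many one-variable $P_j$-integrands, with at most $m$ distinct polynomials $P_j$, where $2m<\ell-2$. If the sum of their distributions has finite support, then $\sum_j\I(L_j)=0$.
\end{lemma}
\begin{proof}
Put $\Theta=\sum_j\I(L_j)$. This step function has at most $2m$ jumps. Let $Y$ be an open interval which avoids the support of the distribution, all values $P_j(0)$ and $P_j(1)$, and all critical values of $R$ and of the nonconstant $P_j$. For $g$ supported in $Y$, change variables on each monotone piece and integrate by parts. This gives, on $Y$,
\[
\sum_j\sum_\tau\operatorname{sgn}\big(P_j'(\tau)\big)\,h_{L_j}(\tau)=0,
\]
where $\tau$ ranges over the branches of $P_j^{-1}$ on $Y$ with values in $(0,1)$. This is a linear relation between algebraic functions of $y$, so we may regard it as a relation in $\Omega$ and apply $\rho$.

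Only the terms with $P_j=R\circ U_j$ survive. For these, $U_j(\tau)$ is a real branch $\xi_i$, and $\operatorname{sgn}P_j'(\tau)=\operatorname{sgn}R'(\xi_i)\operatorname{sgn}U_j'(\tau)$. The sum of $\operatorname{sgn}U_j'(\tau)$ over the branches with $U_j(\tau)=\xi_i$ is the value of $\chi_{U_j(0),U_j(1)}$ on $\xi_i(Y)$. We therefore obtain $\sum_i\theta_i(\xi_i)=0$. Here $\theta_i\in V$ is $\operatorname{sgn}R'(\xi_i)$ times the value of $\Theta$ on $\xi_i(Y)$ if $\xi_i$ is real, and $\theta_i=0$ otherwise. By Lemma \ref{galois}(iii), all the $\theta_i$ are equal.

So for all but finitely many real $y$ there are two alternatives. Either $\Theta$ vanishes at every real root of $R(x)=y$, or all $\ell$ roots are real and $\Theta$ is nonzero at each of them. Suppose that $\Theta\ne0$, and let $z$ be the infimum of the $y$ of the second kind. It is finite, because $\Theta$ has compact support. All roots of $R(x)=z$ are real, and by admissibility at least $\ell-2$ of them are simple. At each simple root, $\Theta$ is zero on one side and nonzero on the other. Thus $\Theta$ has at least $\ell-2>2m$ jumps, which is a contradiction.
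\end{proof}

\section{Weights of Multiple Integrals}\label{weightsec}

A derivation of a relation between simple integrals may pass through integrals of arbitrarily high dimension, on which $\I$ is not defined. In this section we control them by means of weights. The guiding idea is that a $d$-dimensional face of a cube has weight $d$.

We use right modules over the Weyl algebra $\cD_n$ of $\Aff^n$, for which see \cite{HTT}. For a polynomial map $p:\Aff^n\to\Aff^k$, let $\cD_p$ be the transfer bimodule. It consists of the formal sums $\sum_\alpha Q_\alpha\,(\partial^\alpha f)(p)$, so when $k=1$ it is the space of $p$-integrands. The direct image of $M$ is the derived tensor product $p_+M=M\otimes^{\mathbf L}_{\cD_n}\cD_p$. We put
\[
p_\circ M=H^0p_+M=M\otimes_{\cD_n}\cD_p .
\]
The functor $p_\circ$ is right exact and compatible with composition. We write $\omega_n$ for the module of top forms on $\Aff^n$, and $a$ for any map to a point.

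We need the following results of Saito on algebraic mixed Hodge modules \cite[\S4]{SaitoMHM}, which we call \emph{Hodge modules} for short.
\begin{enumerate}[{\bf [{H}.1]}]
\item Hodge modules on $\Aff^n$ form an abelian category with an exact faithful functor to $\cD_n$-modules of finite length. Each has a finite increasing weight filtration $W$, and each functor $W_d$ is exact. The $\cD_n$-modules $\gr_d^WM$ are semisimple (see also \cite{Deligne}). Hodge modules on a point are the graded-polarizable rational mixed Hodge structures, and the underlying module is the complexification.
\item The functors $p_+$ lift to the derived categories of Hodge modules, compatibly with composition. If $M$ has weights $\ge w$, then $H^ip_+M$ has weights $\ge w+i$. If $p$ is finite, then $p_\circ$ is exact and preserves weights.
\item The module $\omega_n$ underlies the constant Hodge module $\QQ^H[n]$, which is pure of weight $n$. Extension by zero $j_!$ from an affine open set lifts to Hodge modules. So do external products, which add weights and commute with $j_!$ and with direct images.
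\item For Hodge modules $G$ and $M$, the space of $\cD_n$-linear maps $G\to M$ underlies a mixed Hodge structure $H$ for which evaluation $H\otimes G\to M$ is a morphism of Hodge modules.
\end{enumerate}
The last statement comes from the adjunction between $\otimes$ and the internal hom \cite[\S2]{SaitoExt}. The complex $a_+\mathcal{H}om(G,M)$ has no cohomology in negative degrees, $H$ is its $H^0$, and evaluation is the transpose of $H\to a_+\mathcal{H}om(G,M)$.

Distributions on $\RR^n$ form a right $\cD_n$-module, with $(\nu\Delta)(\varphi)=\nu(\Delta\varphi)$ for $\Delta\in\cD_n$. Let $\lambda_n$ be Lebesgue measure on $[0,1]^n$, and put $\cB_n=\lambda_n\cD_n$. A \textbf{face map} $\iota:\Aff^d\to\Aff^n$ is a map whose coordinates are constants $0$ or $1$ or variables, with each variable used exactly once. When $d=n$ it is a permutation, when $d=1$ we call it an \textbf{edge}, and when $d=0$ a \textbf{vertex}. We write $\lambda_\iota\in\cB_n$ for the pushforward of $\lambda_d$.

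\begin{lemma}\label{cube}
Each $\cB_n$ underlies a Hodge module with the following properties.
\begin{enumerate}[{\em (i)}]
\item $W_d\cB_n$ is generated by the measures $\lambda_\iota$ of the faces of dimension at most $d$, and $\gr^W_d\cB_n=\bigoplus\iota_\circ\omega_d$, with one summand for each $d$-dimensional face.
\item Total mass $a_\circ\cB_n\to\QQ(0)$ is a morphism of Hodge modules, and so is the pushforward $\iota_\circ\cB_d\to\cB_n$ for every face map $\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $\cB_1$ contains the two simple modules generated by $\delta_0$ and $\delta_1$, and the quotient by them is $\omega_1$. The generator $\lambda_1$ is killed by the operator $\varphi\mapsto(t(t-1)\varphi)'$. This operator is surjective on Taylor series at $0$ and at $1$, so it kills no nonzero distribution supported there. Hence $\cB_1$ has no nonzero quotient supported on $\{0,1\}$. If $j$ is the inclusion of $\Aff^1\setminus\{0,1\}$, it follows that the adjunction map $j_!j^*\omega_1\to\cB_1$ is onto. It is an isomorphism, since both modules have length three.

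So $\cB_1$ underlies $j_!\QQ^H[1]$. This has a copy of $\QQ(0)$ at each of the points $0$ and $1$ as a subobject, with quotient $\QQ^H[1]$. Rescale the isomorphism so that $\delta_0$ is a rational generator of the first copy. The space $a_\circ\cB_1=\cB_1/\cB_1\partial$ is spanned by the class of $\delta_0$. Therefore total mass is inverse to the morphism $\QQ(0)\to a_\circ\cB_1$ given by $\delta_0$, and is itself a morphism. Since $\delta_1$ has mass $1$, it is a rational generator of the second copy. This proves the lemma for $n=1$.

In general $\cB_n$ is the $n$-th external power of $\cB_1$, which gives everything except the claim for permutations. Now $\cB_n$ underlies $j_!\QQ^H[n]$, where $j$ is the inclusion of the complement of the hyperplanes $t_i=0$ and $t_i=1$. This Hodge module is invariant under permutations, and its only $\cD_n$-linear endomorphisms are scalars. So pushforward along a permutation is a scalar multiple of an isomorphism of Hodge modules. The scalar is rational, because pushforward preserves total mass.
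\end{proof}

For a real polynomial map $p:\Aff^n\to\Aff^k$, define the Hodge module
\[
M(p)=p_\circ\cB_n .
\]
An element $\nu\otimes L$ of $M(p)$ has a \textbf{realization}, which is the compactly supported distribution $f\mapsto\nu(L)$ on $\RR^k$. Realization is $\cD_k$-linear.

\begin{proposition}\label{weightone}
The module $W_1M(p)$ is the image of $p_\circ W_1\cB_n$. It is therefore spanned by the elements $\lambda_\iota\otimes L$ with $\iota$ an edge or a vertex. When $k=1$, there is a linear map $\I:W_1M(p)\to\mathcal{S}$ which vanishes on the vertex terms and satisfies $\I(\lambda_\varepsilon\otimes L)=\I(L\circ\varepsilon)$ for every edge $\varepsilon$.
\end{proposition}
\begin{proof}
Write $\cB=\cB_n$. For an edge $\varepsilon$, the map $p\circ\varepsilon$ is finite or constant. In the first case $(p\circ\varepsilon)_\circ\omega_1$ is pure of weight $1$. In the second case it is zero, because $a_\circ\omega_1=\CC[t]/\partial\CC[t]=0$. Vertices contribute weight $0$. So $p_\circ W_1\cB$ has weights $\le1$. The cokernel of its map to $M(p)$ is $p_\circ(\cB/W_1\cB)$, which has weights $\ge2$ by \textbf{[H.2]}. This proves the first claim.

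Let $k=1$. The module $(p\circ\varepsilon)_\circ\omega_1$ consists of the $(p\circ\varepsilon)$-integrands modulo derivatives. Hence the stated formula defines $\I$ on $p_\circ\gr_1^W\cB$, and so on $p_\circ W_1\cB$. We must show that $\I$ vanishes on the kernel of the composite
\[
p_\circ W_1\cB\longrightarrow p_\circ W_2\cB\longrightarrow p_\circ\cB .
\]
The kernel of the second map is a quotient of $H^{-1}p_+(\cB/W_2\cB)$, so it has weights $\ge3-1=2$. The image of the first map has weights $\le1$. These two subobjects intersect trivially, so the composite has the same kernel as the first map.

That kernel is the image of the connecting map from $H^{-1}p_+\gr_2^W\cB$, which is a direct sum over the two-dimensional faces. By naturality along face maps, it suffices to consider $n=2$. Then $H^{-1}p_+\omega_2$ is computed by the de Rham complex of $\cD_p$. Its classes are represented by closed forms $\eta=L_1\,dt_2-L_2\,dt_1$. Up to sign, the connecting map sends $\eta$ to
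\[
\lambda_2\partial_1\otimes L_1+\lambda_2\partial_2\otimes L_2\in p_\circ W_1\cB_2 .
\]
Since $\lambda_2\partial_i$ is the measure on the side $t_i=1$ minus the measure on the side $t_i=0$, this is the signed sum of the restrictions of $\eta$ to the four sides. Its invariant is zero by Lemma \ref{square}.
\end{proof}

The relations \textbf{[R.3]} are defined analytically. The next result shows that they are nevertheless compatible with weights.

\begin{proposition}\label{kernel}
Let $M$ be a finite direct sum of modules $M(p)$ on $\Aff^k$, and let $N$ be the kernel of the sum of their realizations. Then $N$ underlies a Hodge submodule of $M$.
\end{proposition}
\begin{proof}
By Lemma \ref{cube}, the total mass of the realization is a morphism $a_\circ M\to\QQ(0)$. A compactly supported distribution vanishes if all of its moments do. So $N$ is the largest $\cD_k$-submodule of $M$ on which total mass vanishes.

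Let $N_0$ be the largest Hodge submodule contained in $N$, and put $M'=M/N_0$. Total mass descends to a morphism $a_\circ M'\to\QQ(0)$. Suppose that $N\ne N_0$, and choose a simple $\cD_k$-submodule $S$ of $N/N_0$. It is a composition factor of $M'$, and so it is a direct summand of the semisimple module underlying $G=\bigoplus_d\gr_d^WM'$. Hence there is a nonzero $\cD_k$-linear map $G\to M'$ with image in $N/N_0$.

Let $H$ be the Hodge structure given by \textbf{[H.4]} for $G$ and $M'$. Evaluation followed by total mass is a morphism $H\otimes a_\circ G\to\QQ(0)$. Its left kernel $H_0\subseteq H$ is a Hodge substructure. The complexification of $H_0$ consists exactly of the maps with image in $N/N_0$, so $H_0\ne0$. The image of $H_0\otimes G\to M'$ is then a nonzero Hodge submodule contained in $N/N_0$. This contradicts the choice of $N_0$.
\end{proof}

\begin{lemma}\label{rthree}
Suppose that $s\ge1$ and $\ell>s^22^s+2$. Let $L_j$ be $p_j$-integrands as in \textbf{\em [R.3]}, with no free variables. Then there is a morphism of Hodge modules $\phi:M'\to\bigoplus_jM(p_j)$ whose image contains $\sum_j\lambda_{r+n_j}\otimes L_j$, and such that $\I$ vanishes on $\phi(W_1M')$.
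\end{lemma}
\begin{proof}
Consider the maps $\tilde p_j=(p_j,v):\Aff^{r+n_j}\to\Aff^{1+r}$. Let $M=\bigoplus_jM(\tilde p_j)$, and let $N\subseteq M$ be the kernel of realization. Let $\pi:\Aff^{1+r}\to\Aff^1$ be the first projection, so that $\pi_\circ M=\bigoplus_jM(p_j)$. For any module, $\pi_\circ$ is the quotient by the images of the operators $\partial/\partial v_i$. On $M$, the quotient map sets $f(y,v)=g(y)$. Let $\phi$ be the map $\pi_\circ N\to\pi_\circ M$, which is a morphism of Hodge modules by Proposition \ref{kernel}.

Obtain $\tilde L_j$ from $L_j$ by replacing each $g^{(k)}(p_j)$ with $(\partial_y^kf)(p_j,v)$. For each $v$, apply the hypothesis of \textbf{[R.3]} to $g=f(-,v)$, and then integrate over $v$. This shows that $\sum_j\lambda_{r+n_j}\otimes\tilde L_j$ lies in $N$, which proves the claim about the image of $\phi$.

By \textbf{[H.2]}, the module $\pi_\circ(N/W_1N)$ has weights $\ge2$. So every element of $W_1\pi_\circ N$ comes from some $e\in W_1N\subseteq W_1M$. By Proposition \ref{weightone}, we can write $e$ as a sum of edge terms and vertex terms, whose realizations add up to zero. We sort the edge terms into groups of two kinds.
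\begin{itemize}
\item An edge in a $t$-direction lies over a vertex $b$ of $[0,1]^r$. We group these edges according to $b$. Such a group involves at most $\sum_jn_j2^{n_j-1}\le s^22^{s-1}$ edges, and its realization is supported on the line $\RR\times\{b\}$.
\item For an edge $\varepsilon$ in a $v$-direction, $\tilde p_j\circ\varepsilon$ parametrizes the graph of a polynomial over an edge of $[0,1]^r$. We group these edges according to this graph. Such a group involves a single polynomial $p_j\circ\varepsilon$, and its realization is supported on the graph.
\end{itemize}
The curves belonging to two different groups meet in finitely many points, and the vertex terms have finite support. Since the total realization is zero, the realization of each group has finite support. This remains true after setting $f(y,v)=g(y)$. Each group involves at most $m=s^22^{s-1}$ polynomials, and $2m<\ell-2$. By Lemma \ref{few}, each group has invariant zero, and hence so does the image of $e$.
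\end{proof}

\section{Incompleteness of the Rules of Calculus}

In this section we assemble the proof of the main theorem.

\begin{proposition}\label{fails}
Let $s\ge0$, and let $R$ be admissible of degree $\ell>s^22^s+2$. Then no trace identity of $R$ holds in $\cC_s$.
\end{proposition}
\begin{proof}
Interpret $f$ as $[g(x)]_0\in\cC_s(1)$. The left side of (\ref{trace}) becomes $\sum_i[L_i]_1\in E_s(0)$, with $L_i$ as in Example \ref{nonzero}. Suppose that this element vanishes. Then, as a formal sum, it is a finite linear combination of instances of \textbf{[R.1]}--\textbf{[R.3]}.

Let $G$ be the direct sum of the Hodge modules $M(p)$ over the finitely many pairs $(n,p)$ which occur. Send each symbol $[L]_n$ to $\lambda_n\otimes L\in G$. Proposition \ref{weightone} gives a linear map $\I:W_1G\to\mathcal{S}$. Call a morphism of Hodge modules $\phi:M'\to G$ \emph{null} if $\I$ vanishes on $\phi(W_1M')$. We claim that each of our relations is sent into a sum of images of null morphisms.

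For \textbf{[R.3]}, this is Lemma \ref{rthree}. For the other two, let $\iota:\Aff^d\to\Aff^n$ be a face map. By Lemma \ref{cube}, it induces a morphism $\iota_*:M(p\circ\iota)\to M(p)$, which sends $\lambda_d\otimes(L\circ\iota)$ to $\lambda_\iota\otimes L$. This morphism takes vertex terms to vertex terms, and it takes each edge term to an edge term with the same one-variable integrand. So $1-\iota_*:M(p\circ\iota)\to G$ is null. Taking $\iota$ to be a permutation deals with \textbf{[R.1]}. Taking the two faces $\iota_0$ and $\iota_1$ given by $t_n=0$ and $t_n=1$ deals with \textbf{[R.2]}, since
\[
\lambda_n\otimes\partial_nL=\lambda_n\partial_n\otimes L=\lambda_{\iota_1}\otimes L-\lambda_{\iota_0}\otimes L .
\]

Taking the direct sum of the sources, we obtain a single null morphism $\phi:M'\to G$ whose image contains $e=\sum_i\lambda_1\otimes L_i$. Now $e$ lies in $W_1G$, and exactness of $W_1$ gives $\phi(M')\cap W_1G=\phi(W_1M')$. Hence $\I(e)=0$, which contradicts Example \ref{nonzero}.
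\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}[{\em (i)}]
\item The valid identity
\[
\int_{-2}^{2}f(x^3-3x)\,dx=2\int_{-1}^{1}f(x^3-3x)\,dx
\]
does not follow from the rules of calculus.
\item For every $s$, some valid identity does not follow from the rules of calculus together with all valid identities of size at most $s$. It can be chosen to involve only one unary function symbol, simple integrals, and real algebraic constants. In particular, the valid identities are not finitely axiomatizable over the rules of calculus.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), take $s=0$ and $\ell=3$ in Proposition \ref{fails}. By Lemma \ref{derived}, additivity over intervals holds in $\cC_0$, so by Example \ref{cubicex} the displayed identity fails there. For (ii), use Example \ref{largeex} to choose a trace identity of prime degree $\ell>s^22^s+2$. It fails in $\cC_s$ by Proposition \ref{fails}, while every valid identity of size at most $s$ holds in $\cC_s$ by Proposition \ref{small}.
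\end{proof}

Applying Proposition \ref{category} to the theories $\cC_s$ gives the categorical form of the theorem.

\begin{corollary}\label{catcor}
There is a closed $\RR$-linear differential linear category with antiderivatives in which (\ref{cubic}) fails. Hence (\ref{cubic}) is not a consequence of the axioms of calculus categories, nor of those of codifferential categories with antiderivatives. For every $s$, there is also such a category whose maps $!(K^n)\to K$ satisfy all valid identities of size at most $s$, but not all valid identities.
\end{corollary}

\section{Conclusion and Future Directions}

Differentiation has a finite complete set of rules, whereas differentiation together with integration has none. This sets a limit on the programme proposed in \cite{Lemay}. If the compatibility of a Rota-Baxter operator with composition and differentiation is expressed by finitely many valid identities in the sense of Definition \ref{termdef}, then some identity of ordinary calculus remains out of reach.

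Several questions remain. Theorem \ref{main}(i) uses only integer constants, but our proof of Theorem \ref{main}(ii) uses real algebraic ones. We do not know whether the valid identities with rational constants are finitely axiomatizable. A trace identity with rational endpoints gives an ideal solution of the Prouhet--Tarry--Escott problem, so a different family of identities may be needed. Corollary \ref{catcor} concerns added axioms which are identities between functions, and one could ask the same question for arbitrary commutative diagrams in the monoidal language. We also do not know whether validity is decidable.

Finally, the trace identities suggest which structure is missing. Their proofs use local inverses of polynomials, and (\ref{cubic}) can also be proved by the substitution $x=2\cos\theta$. It would be interesting to know whether an implicit function theorem, or unique solvability of differential equations in $\mathsf{T}$-differential algebras, leads to a richer system which proves every valid identity.

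\begin{thebibliography}{99}
\small
\bibitem{Ayoub} Ayoub, J.: Une version relative de la conjecture des p\'eriodes de Kontsevich--Zagier. Ann. of Math. \textbf{181}, 905--992 (2015)
\bibitem{Benton} Benton, P.N.: A mixed linear and non-linear logic: proofs, terms and models. In: Computer Science Logic 1994, LNCS 933, pp. 121--135. Springer (1995)
\bibitem{BCLS} Blute, R.F., Cockett, J.R.B., Lemay, J.-S.P., Seely, R.A.G.: Differential categories revisited. Appl. Categ. Structures \textbf{28}, 171--235 (2020)
\bibitem{BCS} Blute, R.F., Cockett, J.R.B., Seely, R.A.G.: Differential categories. Math. Structures Comput. Sci. \textbf{16}, 1049--1083 (2006)
\bibitem{CL} Cockett, J.R.B., Lemay, J.-S.P.: Integral categories and calculus categories. Math. Structures Comput. Sci. \textbf{29}, 243--308 (2019)
\bibitem{CLL} Cruttwell, G.S.H., Lemay, J.-S.P., Lucyshyn-Wright, R.B.B.: Integral and differential structure on the free $C^\infty$-ring modality. arXiv:1902.04555
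\bibitem{Day} Day, B.: A reflection theorem for closed categories. J. Pure Appl. Algebra \textbf{2}, 1--11 (1972)
\bibitem{Deligne} Deligne, P.: Un th\'eor\`eme de finitude pour la monodromie. In: Discrete Groups in Geometry and Analysis, pp. 1--19. Birkh\"auser (1987)
\bibitem{DK} Dubuc, E.J., Kock, A.: On 1-form classifiers. Comm. Algebra \textbf{12}, 1471--1531 (1984)
\bibitem{Ehrhard} Ehrhard, T.: An introduction to differential linear logic: proof-nets, models and antiderivatives. Math. Structures Comput. Sci. \textbf{28}, 995--1060 (2018)
\bibitem{Fried} Fried, M.: The field of definition of function fields and a problem in the reducibility of polynomials in two variables. Illinois J. Math. \textbf{17}, 128--146 (1973)
\bibitem{Gurevic} Gurevi\v{c}, R.: Equational theory of positive numbers with exponentiation is not finitely axiomatizable. Ann. Pure Appl. Logic \textbf{49}, 1--30 (1990)
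\bibitem{HTT} Hotta, R., Takeuchi, K., Tanisaki, T.: $D$-Modules, Perverse Sheaves, and Representation Theory. Birkh\"auser (2008)
\bibitem{HMS} Huber, A., M\"uller-Stach, S.: Periods and Nori Motives. Springer (2017)
\bibitem{KZ} Kontsevich, M., Zagier, D.: Periods. In: Mathematics Unlimited: 2001 and Beyond, pp. 771--808. Springer (2001)
\bibitem{Lemay} Lemay, J.-S.P.: Differential algebras in codifferential categories. J. Pure Appl. Algebra \textbf{223}, 4191--4225 (2019)
\bibitem{LemayConv} Lemay, J.-S.P.: Convenient antiderivatives for differential linear categories. arXiv:1808.08513
\bibitem{PM} Pakovich, F., Muzychuk, M.: Solution of the polynomial moment problem. Proc. London Math. Soc. \textbf{99}, 633--657 (2009)
\bibitem{Plotkin} Plotkin, G.D.: A complete equational axiomatisation of partial differentiation. In: MFPS 2020. arXiv:2006.06415
\bibitem{RGG} Rosenkranz, M., Gao, X., Guo, L.: An algebraic study of multivariable integration and linear substitution. arXiv:1503.01694
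\bibitem{SaitoMHM} Saito, M.: Mixed Hodge modules. Publ. Res. Inst. Math. Sci. \textbf{26}, 221--333 (1990)
\bibitem{SaitoExt} Saito, M.: Extension of mixed Hodge modules. Compositio Math. \textbf{74}, 209--234 (1990)
\bibitem{Schinzel} Schinzel, A.: Polynomials with Special Regard to Reducibility. Cambridge University Press (2000)
\bibitem{Wilkie} Wilkie, A.J.: On exponentiation: a solution to Tarski's high school algebra problem. Quad. Mat. \textbf{6}, 107--129 (2000)
\end{thebibliography}

\end{document}
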